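# Bohr recurrence in skew-product towers from one lemma on sums of translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasscock, Koutsogiannis and Richter answered Katznelson's question positively for towers of circle skew products over equicontinuous systems. We give a one-page proof of their theorem. Every level of the tower is handled by the same elementary lemma about an arbitrary continuous function on the real line. An appendix, which the proof does not use, shows that requiring a single recurrent point in every non-minimal tower would be equivalent to Katznelson's question itself.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the distance to the nearest integer. A *system* $(Y,S)$ is a continuous self-map $S$ of a nonempty compact metric space $Y$. All metrics are written $\rho$, and finite products carry the maximum metric. An integer $m\ge1$ is an *$\varepsilon$-return* of $(Y,S)$ if $\rho(y,S^my)<\varepsilon$ for some $y\in Y$.

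A subset of $\mathbb N$ is *Bohr$_0$* if it contains a set
$$\{m\in\mathbb N:\ \|m\alpha_1\|<\delta,\dots,\|m\alpha_s\|<\delta\}$$
with $\alpha_i\in\mathbb R$ and $\delta>0$. The sets $q\mathbb N$ are Bohr$_0$, and so are finite intersections of Bohr$_0$ sets. A *set of Bohr recurrence* is a subset of $\mathbb N$ that meets every Bohr$_0$ set. Katznelson's question [6] asks whether such a set contains an $\varepsilon$-return of every system, for every $\varepsilon>0$.

A *tower of height $d$* is a system on $X\times\mathbb T^d$ of the form
$$S(x,t_1,\dots,t_d)=\bigl(Tx,\ t_1+h_1(x),\ t_2+h_2(t_1),\ \dots,\ t_d+h_d(t_{d-1})\bigr),$$
where $(X,T)$ is equicontinuous and $h_1:X\to\mathbb T$ and $h_2,\dots,h_d:\mathbb T\to\mathbb T$ are continuous.

**Theorem 1** (Glasscock–Koutsogiannis–Richter [3, Theorem A]). *For every tower and every $\varepsilon>0$, the $\varepsilon$-returns form a Bohr$_0$ set. Equivalently, every set of Bohr recurrence contains an $\varepsilon$-return of the tower for every $\varepsilon>0$.*

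No minimality, connectedness or smoothness is assumed.

### Previous work

Host, Kra and Maass [5] answered Katznelson's question for nilsystems. Theorem 1 is the main result of [3], and it has since been applied in [2]. The companion result of [3] on hidden frequencies was extended by Akhmedli [1], who records that Katznelson's question remains open.

The only proof of Theorem 1 that I know is the original one. It produces returning points by three separate arguments.

1. At the first level, it uses the mean of an almost periodic sequence and a discrete intermediate value argument [3, Proposition 3.4 and Theorem 3.5].
2. At a higher level with nonzero winding number, it uses surjectivity of circle maps of nonzero degree [3, Theorem 3.6].
3. At a higher level with zero winding number, it uses the mean value theorem for integrals [3, Theorem 3.6].

### What is new

We replace all three arguments by Lemma 2, whose proof is the observation that certain intervals meet pairwise. The lemma holds for every continuous function on $\mathbb R$, so there is no periodicity, almost periodicity or mean value to establish. The proof needs no winding numbers, no integrals, no theory of almost periodic sequences, and no lemmas on powers of systems or dilates of Bohr sets.

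From [3] I keep three ideas: choosing the coordinates one at a time, lifting a Birkhoff sum that omits $0$, and telescoping Birkhoff sums. The double average in Lemma 2 is a classical device, familiar from the Markov–Kakutani fixed point theorem. The conclusion of the lemma resembles Gross's rendezvous theorem [4].

### The meaning of recurrence

Theorem 1 is exactly what the proof of Theorem A in [3] establishes. The property is called "Bohr$_0$ large returns" there, and [3, §2.3] identifies it with the statement that sets of Bohr recurrence are sets of recurrence for the system.

The introduction of [3] words recurrence along $R$ differently. It asks for an *$R$-recurrent point*, meaning one point $y$ with $\inf_{m\in R}\rho(y,S^my)=0$. The two wordings agree for minimal systems. For non-minimal systems, passing between them interchanges two quantifiers, and [3] does not justify this step.

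The appendix proves the single-point version for all minimal towers and for all towers of height at most $2$. I do not prove it for non-minimal towers of greater height. The appendix shows that already in height $3$ it is equivalent to Katznelson's question.

## 2. The proof

**Lemma 2.** *For every continuous $G:\mathbb R\to\mathbb R$ there is $\beta\in\mathbb R$ such that, for all $k\ge1$ and all $a_1,\dots,a_k\in\mathbb R$,*
$$\inf_{t\in\mathbb R}\ \bigl\|G(t+a_1)+\dots+G(t+a_k)\bigr\|\ \le\ \|k\beta\|.$$

*Proof.* For a tuple $a=(a_1,\dots,a_k)$, let $I_a$ be the closure of the range of $t\mapsto\frac1k\sum_iG(t+a_i)$. It is an interval. Any two such intervals $I_a$ and $I_b$ meet, because
$$\frac1{kl}\sum_{i=1}^k\sum_{j=1}^lG(a_i+b_j)$$
is both an average of points of $I_a$ and an average of points of $I_b$. Hence the bounded intervals $I_a$ have a common point $\beta$, namely the supremum of their left endpoints. (If none is bounded, take $\beta=0$.) Each interval $kI_a$ now contains $k\beta$ or is unbounded, so it meets $k\beta+\mathbb Z$. ∎

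The only other input is a textbook fact, which [3] also relies on.

**Fact.** *If $(X,T)$ is minimal and equicontinuous, then $T$ is invertible, and for every $\delta>0$ the set*
$$B_\delta=\{m\in\mathbb N:\ \rho(x,T^mx)<\delta\text{ for all }x\in X\}$$
*is Bohr$_0$.*

Here is the standard reason. By Arzelà–Ascoli, the uniform closure $K$ of $\{T^n:n\ge0\}$ is a compact commutative monoid. Fix $x_0\in X$. For $a\in K$, minimality gives $b\in K$ with $ba(x_0)=x_0$. Then $ba$ fixes the dense orbit of $x_0$, so it is the identity. Thus $K$ is a compact abelian group. Its characters $\chi:K\to\mathbb T$ separate points [7, §1.5]. By compactness, $T^m$ is therefore within $\delta$ of the identity whenever finitely many of the values $\chi(T^m)=m\chi(T)$ are small enough.

### Proof of Theorem 1

Replacing $X$ by a minimal subset can only remove returns, so assume that $(X,T)$ is minimal. Fix $\varepsilon>0$ and write
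$$S^m(x,t_1,\dots,t_d)=(T^mx,\ t_1+u_{1,m},\ \dots,\ t_d+u_{d,m}).$$
Then
$$u_{1,m}=\sum_{i=0}^{m-1}h_1(T^ix),\qquad u_{j,m}=\sum_{i=0}^{m-1}h_j(t_{j-1}+u_{j-1,i})\quad(2\le j\le d).\tag{1}$$
In particular, $u_{j,m}$ depends only on $x,t_1,\dots,t_{j-1}$.

**Choosing $x$.** We claim that
$$A=\{m\in\mathbb N:\ \|u_{1,m}(x)\|<\varepsilon\text{ for some }x\in X\}$$
is Bohr$_0$. We may assume that there is a positive integer $q\notin A$. Then $u_{1,q}$ omits $0$, so its representative $H:X\to(0,1)$ is continuous.

Fix $x_0\in X$ and put $x_n=T^{qn}x_0$ for $n\in\mathbb Z$. Let $G_1:\mathbb R\to\mathbb R$ interpolate the values $G_1(n)=H(x_n)$ linearly, and let $\beta_1$ be given by Lemma 2 for $G_1$. The integers $m$ satisfying
$$q\mid m,\qquad \|m\beta_1/q\|<\varepsilon/2,\qquad \max_X|H\circ T^m-H|<\varepsilon/2$$
form a Bohr$_0$ set, by the Fact and the uniform continuity of $H$.

For such an $m=kq$, put $F(t)=\sum_{i=0}^{k-1}G_1(t+i)$. For $n\in\mathbb Z$ we have $F(n)\equiv u_{1,m}(x_n)\pmod 1$, and $F$ is affine on $[n,n+1]$ with slope
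$$G_1(n+k)-G_1(n)=H(T^mx_n)-H(x_n)\in(-\varepsilon/2,\ \varepsilon/2).$$
Lemma 2 gives $t$ with $\|F(t)\|<\varepsilon/2$. Hence $\|F(\lfloor t\rfloor)\|<\varepsilon$, so $m\in A$. This proves the claim.

**Choosing $t_1,\dots,t_d$.** For $2\le j\le d$, let $G_j:\mathbb R\to\mathbb R$ be a continuous lift of $t\mapsto h_j(t\bmod1)$, and let $\beta_j$ be given by Lemma 2 for $G_j$. Take any $m$ in the Bohr$_0$ set
$$A\ \cap\ B_\varepsilon\ \cap\ \{m:\ \|m\beta_j\|<\varepsilon\text{ for }2\le j\le d\}.$$
Choose $x$ with $\|u_{1,m}\|<\varepsilon$, and then take $j=2,\dots,d$ in turn. With $x,t_1,\dots,t_{j-2}$ fixed, (1) expresses $u_{j,m}$ modulo $1$ as a sum of $m$ translates of $G_j$, evaluated at $t_{j-1}$. By Lemma 2 we can choose $t_{j-1}$ so that $\|u_{j,m}\|<\varepsilon$. Choose $t_d$ arbitrarily.

The map $S^m$ moves every coordinate of the resulting point by less than $\varepsilon$. So $m$ is an $\varepsilon$-return. ∎

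This completes the proof of the main theorem.

## Appendix. Single recurrent points

This appendix concerns only the difference in wording noted in §1. Part (b) below appears to be new.

**Theorem 3.**

(a) *Let $R$ be a set of Bohr recurrence. Every minimal tower, and every tower of height at most $2$, has an $R$-recurrent point.*

(b) *Katznelson's question has a positive answer if and only if every tower of height $3$ has an $R$-recurrent point for every set of Bohr recurrence $R$.*

We start with the usual Baire category argument.

**Lemma 4.** *If $(Y,S)$ is minimal and $R$ contains an $\varepsilon$-return for every $\varepsilon>0$, then $Y$ has an $R$-recurrent point.*

*Proof.* The sets $U_\varepsilon=\{y:\rho(y,S^my)<\varepsilon\text{ for some }m\in R\}$ are open and nonempty. Given a nonempty open set $V$, choose $N$ with $Y=\bigcup_{n=0}^NS^{-n}V$. By uniform continuity there is $\delta>0$ with $S^nU_\delta\subseteq U_\varepsilon$ for $0\le n\le N$. Hence $U_\varepsilon$ meets $V$. So each $U_\varepsilon$ is dense, and $\bigcap_kU_{1/k}\ne\emptyset$. ∎

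### Proof of Theorem 3(a)

Minimal towers are covered by Theorem 1 and Lemma 4. For the other towers we may assume that $X$ is minimal.

Suppose that the factor $X\times\mathbb T^{d-1}$ is minimal, as it is when $d=1$. A minimal subset $Y$ of the tower projects onto this factor, and $\rho(y,S^my)$ does not depend on $t_d$. So $Y$ has the same $\varepsilon$-returns as the tower, and Lemma 4 applies.

It remains to treat $d=2$ when $X\times\mathbb T$ has a proper minimal subset $Y$. We show that $Y$ is equicontinuous (compare [3, Theorem 3.9]). This suffices, because $Y\times\mathbb T$ is then a tower of height $1$.

Each vertical translate of $Y$ is equal to $Y$ or disjoint from it. So the fibres of $Y$ are cosets of a proper closed subgroup $C=\frac1\ell\mathbb Z/\mathbb Z$. Thus $\ell t=g(x)$ on $Y$, where $g:X\to\mathbb T$ has closed graph and is therefore continuous.

Take nearby points $(x,t),(x',t')\in Y$, and let $\Delta_n$ be the difference of their circle coordinates at time $n$. Since $X$ is equicontinuous, the quantities
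$$\Delta_0,\qquad \ell\Delta_n=g(T^nx)-g(T^nx'),\qquad \Delta_{n+1}-\Delta_n=h_1(T^nx)-h_1(T^nx')$$
are small, uniformly in $n$. So $\Delta_n$ starts near $0$, stays near the finite set $C$, and cannot jump between points of $C$. It therefore stays near $0$. ∎

### A family of towers of height 3

Define a continuous function $v:\mathbb T\to\mathbb R$ as follows: $v(0)=-3/64$, the slope is $1/8$ on $[0,\frac14]$ and $1/4$ on $[\frac14,\frac12]$, and $v(t+\frac12)=-v(t)$. At every point, the left and right slopes have sum of absolute value at least $1/8$. Put
$$\lambda(t,L)=L\bigl(v(t+1/L)-v(t-1/L)\bigr).$$
Then
$$|\lambda(t,L)|\le\tfrac12\ \text{ always},\qquad |\lambda(t,L)|\ge\tfrac18\ \text{ for each fixed $t$ and all large }L.\tag{2}$$

**Lemma 5.** *Let $(Z,T_0)$ be equicontinuous, and let $\sigma,\eta:Z\to[-\frac14,\frac14]$ be continuous. Give $X=Z\times\{0,\dots,159\}$ the equicontinuous map that sends $(z,i)$ to $(z,i+1)$ for $i<159$, and $(z,159)$ to $(T_0z,0)$. There is a tower of height $3$ over $X$ such that $S^{160}$ acts on $Z\times\{0\}\times\mathbb T^3$ as*
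$$Q(z,t_1,t_2,t_3)=\bigl(T_0z,\ t_1+\sigma(z),\ t_2,\ t_3+v(t_2+\eta(z))-v(t_2-\eta(z))\bigr).$$

*Proof.* Define $w:\mathbb T\to\mathbb R$ by $w(t)=4t-\frac14$ on $[0,\frac18]$, $w(t)=\frac14$ on $[\frac18,\frac12]$, and $w(t+\frac12)=-w(t)$. Take $h_2=w+\frac1{20}$ and $h_3=v$, modulo $1$.

Given continuous functions $s_0,\dots,s_{159}:Z\to\mathbb T$, put $s_{160}=s_0+\sigma$ and $h_1(z,i)=s_{i+1}(z)-s_i(z)$. With $t=t_1-s_0(z)$, the first circle coordinate then runs through the values $t+s_i(z)$ and ends at $t_1+\sigma(z)$. We now prescribe these values.

Suppose that during ten steps they are $b_1,\dots,b_5,\ b_5+\frac12,\dots,b_1+\frac12$. Put $W_i=w(b_1)+\dots+w(b_i)$. The second coordinate moves from $t_2$ to $t_2+\frac12$, and the third gains
$$\sum_{i=0}^9v\bigl(t_2+\tfrac i{20}+W_{\min(i,10-i)}\bigr).$$
Only the term $i=5$ involves $b_5$. Now repeat these ten steps with $b_5'$ in place of $b_5$. The second coordinate returns to $t_2$. Since $v(\cdot+\frac12)=-v$, the total gain of the third coordinate is
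$$v\bigl(t_2+\tfrac14+W_4+w(b_5)\bigr)-v\bigl(t_2+\tfrac14+W_4+w(b_5')\bigr).$$

Perform one such block of twenty steps for each $j\in\mathbb Z/8\mathbb Z$. Write $\eta=\eta(z)$ and $\tau_j=t-j/8$, and use
$$(b_1,\dots,b_5)=\bigl(\tau_{j+2},\ \tau_{j-1}+\tfrac\eta4,\ \tau_{j-1}+\tfrac12,\ \tau_j+\tfrac12,\ \tau_j+\tfrac\eta4\bigr),\qquad b_5'=\tau_j.$$
With $e_j=w(\tau_j+\frac\eta4)-w(\tau_j)$, block $j$ contributes
$$v\bigl(t_2+\tfrac14+w(\tau_{j+2})+e_{j-1}+e_j\bigr)-v\bigl(t_2+\tfrac14+w(\tau_{j+2})+e_{j-1}\bigr).$$

The short arc from $t$ to $t+\eta/4$ lies in $[\frac a8,\frac{a+2}8]$ for some $a\in\mathbb Z/8\mathbb Z$. The definition of $w$ gives:

- $e_j=0$ unless $j\in\{a,a+1,a+4,a+5\}$;
- $e_a+e_{a+1}=\eta$, and $w(\tau_{j+2})=-\frac14$ for $j=a,a+1$;
- $e_{a+4}+e_{a+5}=-\eta$, and $w(\tau_{j+2})=\frac14$ for $j=a+4,a+5$.

Blocks $a$ and $a+1$ therefore telescope to $v(t_2+\eta)-v(t_2)$. Blocks $a+4$ and $a+5$ telescope to
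$$v(t_2+\tfrac12-\eta)-v(t_2+\tfrac12)=v(t_2)-v(t_2-\eta).$$
The other blocks contribute $0$. ∎

### Proof of Theorem 3(b)

If Katznelson's question has a positive answer, apply Lemma 4 to a minimal subset of the tower.

Conversely, suppose that a set of Bohr recurrence $R$ contains no $\varepsilon$-return of some system. Partition that system into $r$ sets of diameter less than $\varepsilon$, and follow one orbit. This gives a colouring $c:\mathbb N\to\{0,\dots,r-1\}$ with $c(n+m)\ne c(n)$ for all $n\in\mathbb N$ and $m\in R$. In particular $r\ge2$. We construct a tower and a set of Bohr recurrence along which no point recurs.

**Periodic colourings.** By compactness of $\mathbb T^k$, there is a finite set $R_k\subseteq R$ such that each $\alpha\in\mathbb T^k$ has some $m\in R_k$ with $\max_i\|m\alpha_i\|<1/k$. Consequently, for any positive integers $N_k$,
$$\bigcup_kN_kR_k\ \text{ is a set of Bohr recurrence.}\tag{3}$$
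Indeed, given $\alpha\in\mathbb T^s$, apply the defining property of $R_k$ to $N_k\alpha$, padded with zeros, for large $k$.

By pigeonhole, choose $a<b$ with $b-a>\max R_k$ and $c(a+i)=c(b+i)$ for $0\le i\le\max R_k$. Extend $c|_{[a,b)}$ periodically to a colouring $c_k$ of $\mathbb Z$. Then $c_k(n+m)\ne c_k(n)$ for all $n\in\mathbb Z$ and $m\in R_k$.

**Slow walks.** Put $L_k=2rk$, and define $\gamma_k:\mathbb Z\to[0,\frac12]^2$ as follows. At time $nL_k$, both coordinates equal $c_k(n)/(2r)$. During the next $L_k/2$ steps the second coordinate rests, while the first moves to $c_k(n+1)/(2r)$ in steps of size $1/L_k$ and then waits. During the following $L_k/2$ steps the roles are exchanged.

Each move takes at most $(r-1)k<L_k/2$ steps, so $\gamma_k(-1)=\gamma_k(0)$. The walk has a period $p_k>L_k\max R_k$. Comparing the resting coordinates gives
$$|\gamma_k(n+L_km)-\gamma_k(n)|_\infty\ge\frac1{2r}\qquad(n\in\mathbb Z,\ m\in R_k).\tag{4}$$

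**The tower.** Let $Z=\prod_{j\ge1}\{0,\dots,p_j-1\}$ be the odometer, with $T_0z=z+1$ given by addition with carry. Define
$$(\sigma,\eta)(z)=\sum_j\bigl(\gamma_j((z+1)_j)-\gamma_j(z_j)\bigr).$$
A digit passing from $p_j-1$ to $0$ contributes nothing, so at most one term is nonzero. The $j$th term is continuous and has entries in $\{0,\pm1/L_j\}$. Hence $\sigma$ and $\eta$ are continuous, with values in $[-\frac14,\frac14]$. Let $S$ and $Q$ be given by Lemma 5.

**No point recurs.** Put $R'=\bigcup_kp_1\cdots p_{k-1}L_kR_k$. Fix a point $(z,t_1,t_2,t_3)$, and let $\Lambda_j=\operatorname{diag}(1,\lambda(t_2,L_j))$. The map $Q^M$ moves $(t_1,t_3)$ by
$$\sum_j\Lambda_j\bigl(\gamma_j((z+M)_j)-\gamma_j(z_j)\bigr).$$
For $M=1$ this follows from the definitions, and the general case telescopes.

Take $M=p_1\cdots p_{k-1}L_km$ with $m\in R_k$. Adding $M$ fixes the digits before the $k$th, adds $L_km$ to the $k$th digit modulo $p_k$, and carries at most $1$. So the terms with $j<k$ vanish, and the terms with $j>k$ total at most $1/L_{k+1}$ in each coordinate. By (2) and (4), for all large $k$ the $k$th term has a coordinate with absolute value in $[\frac1{16r},\frac12]$.

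Thus $Q^M$ moves our point by at least $\frac1{32r}$ for all but finitely many $M\in R'$. The remaining $M$ also move it, since $z+M\ne z$. So $Q$ has no $R'$-recurrent point.

If $S$ had a $160R'$-recurrent point, all its forward images would be $160R'$-recurrent too. One of them lies in $Z\times\{0\}\times\mathbb T^3$, and it would be $R'$-recurrent for $Q$. Hence $S$ has no such point, although $160R'$ is a set of Bohr recurrence by (3). ∎
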